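\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hotimes}{\mathbin{\widehat\otimes}}

\begin{document}

\title[Fermat Calabi-Yau quotients along the discriminant]{Gromov-Witten Theory of Fermat Calabi-Yau Quotients along the Discriminant}
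\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A classical modular form is determined by finitely many Fourier coefficients. Two facts are responsible for this: it obeys a transformation law, and its growth at the boundary of the moduli space is bounded. The higher genus Gromov-Witten theory of a Calabi-Yau variety is expected to have both properties \cite{BCOV,HKQ}. For the maximal quotients of Fermat hypersurfaces, the transformation law is a theorem of Iritani, Milanov, Ruan and Shen \cite{IMRS}. This article is about the boundary behavior.

Let $W=x_1^{d_1}+\cdots+x_n^{d_n}$, where $n\ge 3$ and $\sum 1/d_i=1$, and put $D=\operatorname{lcm}(d_i)$. Let $G_W$ be the group of diagonal symmetries of $W$, and let $Y=[X_W/\tilde G_W]$ be the quotient of the hypersurface $X_W=\{W=0\}$ by the induced effective action. Set $\deg x_i=1/d_i$ and $\deg z=1$. Denote by $\cM$ the space of polynomials $f(x)$ of degree one, and by $\cM^\circ$ the subset of those with an isolated critical point. The main theorem of \cite{IMRS} identifies the ancestor potentials of $Y$ and of the FJRW theory of $(W,G_W)$ with two coordinate expressions of one analytic object over $\cM^\circ$. This gives the LG/CY correspondence and quasi-modularity. It puts no condition on the potentials along the discriminant $\cM\setminus\cM^\circ$, and so it leaves two problems.

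\medskip
{\bf Polynomiality Problem: }{\em Write the potentials of all genera as polynomials in finitely many generators, with the optimal denominators.}

\medskip
{\bf Conifold Gap Problem: }{\em For threefolds, find the whole polar part of the potentials where the mirror hypersurface acquires nodes.}

\medskip
The generators will be the coordinates on $\cM\times\cV$. Here $\cV$ is the finite-dimensional space of polynomials $V(x,z;x',z')$ of degree $n-3$ that are symmetric under $(x,z)\leftrightarrow(x',z')$. Every graded Lagrangian complement $P$ to the Brieskorn lattice, or {\em frame}, gives a value $V_P$ of $V$. The {\em conifold divisor} is the closure of the set of $f\in\cM$ with a critical point in $(\C^*)^n$. Define rational numbers $a_g$ by
\[
\sum_{g\ge0}a_g\tau^{2g-2}=\frac{1}{4\sinh(\tau/2)\sinh(\tau/2D)}.
\]

\begin{theorem}\label{thm:main}
There is a polynomial $\Delta\in\Q[\cM]$ without zeros on $\cM^\circ$ and, for $2g-2+k>0$ and monomials $\phi=(\phi_1,\dots,\phi_k)$ in $x,z$, there are functions
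\[
\cF_{g,\phi}=\frac{\cP_{g,\phi}(f,V)}{\Delta(f)^{2g-2+k}},\qquad \cP_{g,\phi}\in\Q[\cM\times\cV],\quad \deg_V\cP_{g,\phi}\le 3g-3+k,
\]
with the following properties.
\begin{itemize}
\item[(1)] As functions of all marginal parameters, the ancestor correlators of $Y$, of $(W,G_W)$, and of their modular completion are the values of the same functions $\cF_{g,\phi}$ at three choices of $V$ (see \eqref{eq:mirror}).
\item[(2)] $\Delta$ vanishes to first order along the conifold divisor, and along every divisor in $\cM\setminus\cM^\circ$ whose general member has weighted homogeneous transversal singularities. If all $d_i=n$, then $\Delta$ is the classical discriminant. If $n\ge4$, the pole order $2g-2+k$ along the conifold divisor is attained in every genus.
\item[(3)] Let $n=5$. Let $f_\epsilon$ be a general line through a general point $f_0$ of the conifold divisor, or the Dwork pencil through a nodal member $f_0$. Let $M$ be the number of nodes of $\{f_0=0\}$, and let $t_c$ be the vanishing period \eqref{eq:period}. For every conifold frame $P$ (Definition \ref{def:con}) and every $g\ge2$,
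\[
\cF_g(f_\epsilon,V_P)=-M\,\frac{(2g-3)!\,a_g}{t_c^{2g-2}}+O(1).
\]
In genus one, the correlator of $\partial_\epsilon f_\epsilon$ is $Ma_1\,\partial_\epsilon\log t_c+O(1)$.
\end{itemize}
\end{theorem}

The constants in (3) differ from the Bernoulli constants $B_{2g}/2g(2g-2)$ of the usual gap condition \cite{GV,HKQ}, which are the case $D=1$ of the formula. They are the constants of the $c=1$ string at $D$ times the self-dual radius \cite{GK}. No rescaling of $t_c$ removes the difference, because $a_1=-(D+D^{-1})/24$ is not an integer multiple of $1/12$. For the quintic quotient, which has $101$ marginal parameters, $a_1=-13/60$ and $a_2=193/30000$.

There is much related work. In dimension one, quasi-modularity in the classical sense is due to Milanov-Ruan \cite{MR}. For the quintic itself, finite generation is the subject of Chang-Guo-Li \cite{CGL} and Guo-Janda-Ruan \cite{GJR1}, and the polynomial form of the LG/CY correspondence is proved in \cite{GJR2}. See also \cite{Fer} for Fermat hypersurfaces and their diagonal quotients. Chang-Guo-You-Zhang \cite{CGYZ} proved the Bernoulli gap for the four smooth one-parameter Fermat threefolds. For the gap in topological recursion see \cite{FCCZ,Swap}. For pole bounds and the gap in the setting of categorical invariants see \cite{Lim}. Theorem \ref{thm:main} concerns the non-Gorenstein orbifolds $Y$ with all their marginal twisted sectors, and parts (1) and (2) hold in every dimension.

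The strategy is as follows. We take from \cite{IMRS} the two mirror theorems, which reduce everything to Givental's formula for the singularity $f$. A Hessian determinant gives a propagator that is polynomial in $f$, and this makes the formula algebraic. To study a degenerating pencil $f_\epsilon=f_0+\epsilon f_1$, we replace it by $f_\epsilon-f_1^2/2$, in the manner of Iomdin \cite{Io}. The new family has an isolated singularity even at $\epsilon=0$, so its potential is regular by Milanov's theorem \cite{Mi}. The poles of the original potential must therefore be cancelled by the new critical points, and these can be analyzed explicitly. This is a B-model counterpart of the master space argument of \cite{CGYZ}, where a regular theory is decomposed into the target and a point.

Section 2 introduces the Hessian kernel, and Section 3 the correlators. Section 4 bounds their poles and Section 5 proves the gap. Theorem \ref{thm:main} is deduced in Section 6, which also states what remains open. The constants $a_g$ are computed in the appendix.

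\section{Global B-model and the Hessian kernel}

In this section we represent the inverse of the higher residue pairing by a polynomial, and use it to put coordinates on the space of frames.

\subsection{The twisted de Rham cohomology}
Let $F$ be a holomorphic function on an open subset of $\C^n$, and put $d_F=zd+dF\wedge$. A {\em form} is an expression $\phi(x,z)dx$, where $dx=dx_1\cdots dx_n$ and $\phi$ is a formal power series in $z$ with holomorphic coefficients. A {\em biform} is a similar expression $\phi(x,z;x',z')\,dx\otimes dx'$. We write $\equiv$ for congruence modulo the image of $d_F$ in either set of variables.

At a nondegenerate critical point $p$, choose coordinates with $F=F(p)+\frac12y^tAy$ and put
\[
I_p(\phi\,dy)=(\det A)^{-1/2}\exp\Big(-\frac z2\,\partial_y^tA^{-1}\partial_y\Big)\phi\,\Big|_{y=0}\in\C[\![z]\!].
\]
This is the stationary phase expansion of $(-2\pi z)^{-n/2}\int e^{(F-F(p))/z}\phi\,dy$. Up to sign it is independent of the coordinates, and it kills the image of $d_F$. For a Morse function, the higher residue pairing is $K(\alpha,\beta)=\sum_pI_p(\alpha)(z)\,I_p(\beta)(-z)$.

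\subsection{The Hessian kernel}
On a convex coordinate chart define the symmetric biform
\[
\cK_F=\det\Big(\int_0^1\operatorname{Hess}F\big(x'+s(x-x')\big)\,ds\Big)\,dx\otimes dx'.
\]

\begin{lemma}\label{lem:kernel}
Let $F$ depend holomorphically on parameters. No assumption is made on its critical locus.

a) Near a point with $x\ne x'$ we have $\cK_F\equiv(z+z')V$.

b) If $\cK'_F$ is computed in other coordinates near $p$, then $\cK_F-\cK'_F\equiv(z+z')V$ near $(p,p)$.

In both cases $V$ is polynomial in $z,z'$ and holomorphic in all other variables.
\end{lemma}

\begin{proof}
Put $\Phi=F(x)-F(x')$, and identify $dx\otimes dx'$ with $\bigwedge_i(dx_i'\wedge dx_i)$. If $\beta=\beta_1+\beta_2$ has components of types $(n-1,n)$ and $(n,n-1)$, then $d_\Phi\beta\equiv(z+z')d\beta_2$. So it suffices to work modulo the image of $d_\Phi=zd+d\Phi\wedge$.

To a decomposition $\Phi=\sum_{i=1}^nu_iG_i$ attach $\Theta=\bigwedge_i(dG_i\wedge du_i)$. For $u=x-x'$ and $G_i=\int_0^1\partial_iF(x'+su)ds$ we get $\Theta=\cK_F$. If $u_1$ is invertible, then
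\begin{equation}\label{eq:primitive}
\Theta=d_\Phi\Big(\frac{du_1}{u_1}\wedge\bigwedge_{i\ge2}(dG_i\wedge du_i)\Big).
\end{equation}
This proves a).

For b) we show that, when $u$ is a regular sequence, the class of $\Theta$ depends only on the ideal $(u)$. Consider the extended \v Cech complex $\bigoplus_{J\subset\{1,\dots,n\}}\Omega^\bullet[u_J^{-1}][z]$, with $d_\Phi$ as second differential. For a single pair $(u_i,G_i)$ of independent variables, $dG_i\wedge du_i\pm du_i/u_i$ is a cocycle. Take the tensor product over $i$ and pull back. We obtain a cocycle with component $\Theta$ in \v Cech degree $0$ and $\pm du_1\cdots du_n/u_1\cdots u_n$ in \v Cech degree $n$. Since $u$ is regular, the total complex is quasi-isomorphic to the local cohomology complex $H^n_{(u)}(\Omega^\bullet)[z]$, shifted by $n$. By the transformation law for generalized fractions, the class of $du_1\cdots du_n/u_1\cdots u_n$ in $H^n_{(u)}(\Omega^n)$ depends only on $(u)$. The class of $\Theta$ is its image when supports are forgotten.
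\end{proof}

In Morse coordinates $(I_p\otimes I_p)\cK_F=1$. By the lemma, $(I_p\otimes I_q)\cK_F-\delta_{pq}$ is divisible by $z+z'$ in any coordinates. Thus $\cK_F|_{z'=-z}$ is the tensor inverse to $K$. By continuity this holds for all isolated critical points. At $z=0$ this is the formula of Polishchuk-Vaintrob \cite{PV} for the Chern character of the diagonal. See \cite{Sh} for the categorical meaning of the higher terms.

\subsection{Opposite subspaces and frames}
For $f\in\cM^\circ$ let $\HH_+=\C[x,z]dx/\operatorname{im}d_f$. Let $\HH=\HH_+[z^{-1}]$, with the symplectic form $\Omega=\Res_{z=0}K\,dz$. We grade these spaces by the {\em weight} $\wt(\phi\,dx)=\deg\phi-1$.

A {\em frame} is a graded Lagrangian complement $P$ to $\HH_+$. The homogeneous opposite subspaces of \cite[\S4]{IMRS} are the frames with $z^{-1}P\subset P$. Let $\theta_b$ be a homogeneous $\C$-basis of $\HH_+$, and let $\eta^b\in P$ satisfy $\Omega(\eta^b,\theta_c)=\delta^b_c$. Expanding in powers of $z'/z$, define $V_P$ by
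\begin{equation}\label{eq:VP}
\sum_b\eta^b\otimes\theta_b=\frac{\cK_f}{z+z'}+V_P.
\end{equation}
Suppose that $P$ is an opposite subspace, with dual good bases $\omega_a,\omega^a$ of $\HH_+\cap zP$. The left side is then $\sum\omega_a\otimes\omega^a/(z+z')$. The two numerators are symmetric and agree at $z'=-z$. Hence $V_P$ is a symmetric element of $\HH_+^{\otimes2}$, represented by an element of $\cV$. Frames form a torsor under such elements, so the same is true for every frame.

\section{Quantization and ancestor correlators}

We need Givental's formula with an arbitrary volume form and an arbitrary propagator.

\subsection{Givental's formula}
Let $S$ be a finite set of critical points of $F$. A {\em vacuum} is a form $\omega$ near $S$ such that $\omega|_{z=0}$ has no zero on $S$. A {\em kernel} is a symmetric biform $\cK$ near $S\times S$ which, near each $(p,q)$, is congruent to $\delta_{pq}\cK_F$ plus a multiple of $z+z'$. By Lemma \ref{lem:kernel} this notion is independent of coordinates, and $\cK_F$ is a kernel.

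Suppose that the points of $S$ are nondegenerate, and put $c_p=I_p(\omega)(0)$. The {\em correlator} $\langle\alpha_1,\dots,\alpha_k\rangle_g^S$ is a sum over stable graphs of type $(g,k)$ with vertices labelled by $S$, weighted by $1/|\operatorname{Aut}|$. A leg at a vertex $p$ carries $I_p(\alpha_i)$. An edge from $p$ to $q$ carries
\[
\frac{(I_p\otimes I_q)\cK-\delta_{pq}}{z+z'}.
\]
At each half-edge we set $z=-\psi$. At a vertex of type $(g_v,k_v)$ and label $p$, we integrate these classes over $\overline{\cM}_{g_v,k_v}$ against
\[
c_p^{2-2g_v-k_v}\sum_{m\ge0}\frac1{m!}\,\pi_*\prod_{j=k_v+1}^{k_v+m}\psi_j\Big(1-\frac{I_p(\omega)(-\psi_j)}{c_p}\Big),
\]
where $\pi$ forgets the last $m$ points. This is the graph form of Givental's formula \cite{Gi,PPZ}. It has three standard properties.

\begin{itemize}
\item[(G1)] Let $S=\bigsqcup S_a$, and let $\cK_a$ be kernels for $S_a$. Suppose that $\cK\equiv\delta_{ab}\cK_a+(z+z')V_{ab}$ near $S_a\times S_b$. Then a correlator of $(S,\cK)$ is the sum over stable graphs with correlators of the $(S_a,\cK_a)$ at the vertices and the $V_{ab}$ along the edges.
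\item[(G2)] A correlator is homogeneous of degree $2-2g-k$ in $\omega$. Its derivative in the direction $\omega'$ is obtained by adding the insertion $z\omega'$.
\item[(G3)] Give order $j$ to the coefficients of $z^j$ in $\omega$ and the $\alpha_i$. A correlator is polynomial in the coefficients of positive order, of total order at most $3g-3+k$.
\end{itemize}
The first follows by splitting each edge term into two summands. The second follows from the vertex formula and the dilaton equation, and the third from $\dim\overline{\cM}_{g,k}=3g-3+k$. Note also that the numbers $2g_v-2+k_v$ of a stable graph are positive and add up to $2g-2+k$.

\subsection{Degenerate critical points}
Milanov \cite[Theorem 1.1]{Mi} proved that, for any primitive form of an isolated singularity, the ancestor correlators extend holomorphically to the whole base of the miniversal deformation. The following variant is reduced to his theorem for $A_2$.

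\begin{proposition}\label{prop:regular}
Let $(F,\omega,\cK,\alpha_i)$ be a holomorphic family, defined near a finite set $S$ of isolated critical points of the central member. The correlator formed with all critical points near $S$ extends holomorphically from the Morse members to a neighborhood of the central member.
\end{proposition}

\begin{proof}
Enlarge the family by adding to $F$ all small polynomials of ordinary degree at most $3$. Outside a set of codimension two, only singularities $A_1$ and $A_2$ now occur. By Hartogs' theorem and (G1), we may assume that
\[
F=\tfrac13y_1^3-ay_1+b+\tfrac12\textstyle\sum_{i>1}y_i^2,\qquad \cK=\cK_F=(y_1+y_1')\,dy\otimes dy',
\]
with $a$ near $0$. Every form is congruent to some $(c_0(z)+c_1(z)y_1)dy$ with holomorphic coefficients. For $\omega=dy$ we therefore get linear combinations of ancestor correlators of $A_2$, which are holomorphic.

For a general $\omega$, normalize $c_0(0)=1$ and put $\omega_s=dy+s(\omega-dy)$. The correlator is a polynomial in $s$ divided by a power of $1-s^2c_1(0)^2a$. By (G2) its Taylor coefficients at $s=0$ are holomorphic. Hence so are the coefficients of the numerator, and we can set $s=1$.
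\end{proof}

Correlators are thus defined for all isolated critical points. They are holomorphic in families, they depend only on congruence classes, and they satisfy (G1)--(G3).

\subsection{Homogeneity}
Let $\C^*$ act on $\C^n$ by $t\cdot x=(t^{D/d_i}x_i)$. For homogeneous insertions put
\[
w=(n-5)(g-1)+\sum_i\wt\alpha_i .
\]
Take $\omega=dx$ and $\cK=\cK_F$. Replacing $F$ by $\lambda F(\lambda^{-1/D}\cdot x)$ turns $I_p(\phi\,dx)(z)$ into $\lambda^{\deg\phi+1-n/2}I_p(\phi\,dx)(z/\lambda)$. It turns an edge term $E(z,z')$ into $\lambda^{-1}E(z/\lambda,z'/\lambda)$. Hence
\begin{equation}\label{eq:scaling}
F\mapsto\lambda F(\lambda^{-1/D}\cdot x)\quad\text{multiplies the correlator by }\lambda^{w}.
\end{equation}

For $(f,V)\in\cM^\circ\times\cV$ we write $\langle\alpha_1,\dots,\alpha_k\rangle_g(f,V)$ for the correlator of $f$ at the origin, with vacuum $dx$ and kernel $\cK_f+(z+z')V$. When $\alpha_i=\phi_i\,dx$, this is the function $\cF_{g,\phi}$ of Theorem \ref{thm:main}.

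\begin{lemma}\label{lem:weight}
The correlator $\langle\alpha_1,\dots,\alpha_k\rangle_g(f,V)$ vanishes unless $w=0$. Suppose that terms of higher degree are added to $f$, $dx$, $V$ and the $\alpha_i$. The new correlator at the origin is zero if $w>0$, and is unchanged if $w=0$.
\end{lemma}

\begin{proof}
Multiply each added term of excess degree $e$ by $\lambda^{-e}$. As in \eqref{eq:scaling}, the correlator is multiplied by $\lambda^w$. By Proposition \ref{prop:regular} it is holomorphic in $\lambda^{-1/D}$ at $0$.
\end{proof}

\subsection{The total ancestor potential}

\begin{proposition}\label{prop:algebraic}
a) Let $P$ be a homogeneous opposite subspace with good basis $\omega_a$. The ancestor correlator of $f$ for the primitive form $c\,dx$, with insertions $\omega_{a_i}\psi^{m_i}$, is
\[
c^{2-2g-k}\big\langle(-z)^{m_1}\omega_{a_1},\dots,(-z)^{m_k}\omega_{a_k}\big\rangle_g(f,V_P).
\]

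b) $\cF_{g,\phi}$ is a regular function on $\cM^\circ\times\cV$, defined over $\Q$, of degree at most $3g-3+k$ in $V$.

c) Its pole order along a prime divisor of $\cM$ is at most $e\cdot(2g-2+k)$, where $e$ depends only on the divisor.
\end{proposition}

\begin{proof}
a) At Morse points of the miniversal deformation, Givental's $R$-matrix is given by the series $I_p(\omega_a)$ of the extended good basis \cite[\S5.3]{IMRS}. So his formula is our graph sum, with the primitive form as vacuum and $\sum\omega_a\otimes\omega^a$ as kernel. The latter is a kernel because it inverts $K$. At $f$ it equals $\cK_f+(z+z')V_P$. Now apply Proposition \ref{prop:regular} and (G2).

b) By (G1) the dependence on $V$ is polynomial, with one factor for each edge. This reduces b) and c) to $V=0$ and $w=0$. Let $\ell$ be a linear form with indeterminate coefficients, and form the correlator of $f+\ell$ with all its critical points. It is invariant under permutations of these points and under sign changes of the $I_p$. So it is a rational function of $(f,\ell)$ over $\Q$. The critical scheme is finite over $\cM^\circ\times\C^n$, so this function is regular there by Proposition \ref{prop:regular}. By \eqref{eq:scaling} it is independent of $\ell$, and therefore it equals $\cF_{g,\phi}(f,0)$.

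c) Consider the coefficients of $f+\ell$, the coordinates of its critical points, the entries of the inverse Hessians at these points, and the $c_p^{\pm1}$. Extend the valuation of the divisor to a field containing these finitely many elements. The coefficient of $z^j$ in $I_p(\phi\,dx)$ is a polynomial in them of degree $O(1+j+\deg\phi)$, and similarly for the edge terms. The condition $w=0$ gives $\sum\deg\phi_i=O(2g-2+k)$. Hence each graph contributes a polynomial of degree $O(2g-2+k)$.
\end{proof}

\section{Poles along the discriminant}

\subsection{The conifold divisor}

\begin{lemma}\label{lem:node}
The conifold divisor is an irreducible hypersurface. The critical locus of its general member is the closure of a single $\C^*$-orbit in $(\C^*)^n$, along which the Hessian has rank $n-1$.
\end{lemma}

\begin{proof}
The integers $D/d_i$ have no common factor. So the monomials $x_i^{D/d_j}x_j^{-D/d_i}$ generate the characters of $(\C^*)^n/\C^*$. Modulo powers of $x_i^{d_i}$ and $x_j^{d_j}$, each of them reduces to an ordinary monomial of integer degree less than $2$. Thus the monomials of degree one embed this torus in a projective space. The conifold divisor is the dual variety of the closure of the image.

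The Dwork polynomial $\sum x_i^{d_i}/d_i-x_1\cdots x_n$ is critical at $(1,\dots,1)$. Its Hessian there is $(d_i\delta_{ij}-1)$, which has rank $n-1$. So the dual variety is a hypersurface. By biduality \cite[Ch.~1]{GKZ}, its general member is tangent to the torus at exactly one point, and does not belong to the dual variety of any boundary stratum.
\end{proof}

\subsection{The pole order}
We say that $f_0\in\cM$ has {\em weighted homogeneous transversal singularities} if its critical locus $C$ is a curve, and its restrictions to slices transversal to $C\setminus0$ are weighted homogeneous in suitable local coordinates. Nodes are the simplest example.

\begin{proposition}\label{prop:pole}
Let $f_0$ be such a polynomial, and let $f_1\in\cM$ have no zero on $C\setminus0$. Put $f_\epsilon=f_0+\epsilon f_1$. Then $\cF_{g,\phi}(f_\epsilon,V)=O(\epsilon^{2-2g-k})$.
\end{proposition}

\begin{proof}
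By (G1) we may take $V=0$. Put $Z=C\cap\{f_1=1\}$. Near $p\in Z$ take as coordinates $T=f_1$ and functions $y$ that are constant on orbits. Then $f_\epsilon=T(\epsilon+h(y))$, where $h$ has an isolated critical point. In particular $f_\epsilon\in\cM^\circ$ for small $\epsilon\ne0$. Consider
\[
F_\epsilon=f_\epsilon-\tfrac12f_1^2,\qquad G_\epsilon=f_0+\epsilon\big(f_1-\tfrac12f_1^2\big),
\]
with vacuum $dx$ and their Hessian kernels. They are related by $F_\epsilon(x)=\epsilon G_\epsilon(\epsilon^{-1/D}\cdot x)$.

\medskip\noindent{\bf Step 1.}
A point $x$ is critical for $F_\epsilon$ if and only if it is critical for $f_0+uf_1$, where $u=\epsilon-f_1(x)$. So the critical points near the origin are $0$ and the points of $C\cap\{f_1=\epsilon\}$. In particular $F_0$ has an isolated critical point at the origin. By Proposition \ref{prop:regular} and \eqref{eq:scaling}, the correlators of $G_\epsilon$ for the set $\{0\}\cup Z$ are $O(\epsilon^{-w})$.

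\medskip\noindent{\bf Step 2.}
Let $p\in Z$. Since $h$ is weighted homogeneous, we can rescale the $y_i$ by powers of $T$ to get $f_0=h(y)$. With $\sigma=T-1$,
\[
G_\epsilon=\tfrac12\epsilon-\tfrac12\epsilon\sigma^2+h(y).
\]
Use the Hessian kernel of the coordinates $(\sigma,y)$, and integrate out $\sigma$. A correlator of $G_\epsilon$ at $p$ becomes $(-\epsilon)^{g-1}$ times a correlator of $h$. Its vacuum and insertions are obtained by applying $\exp(z\partial_\sigma^2/2\epsilon)$ and setting $\sigma=0$. Each power of $1/\epsilon$ comes with a power of $z$. By (G3), for insertions holomorphic in $\epsilon$ the correlator at $p$ is
\[
O\big(\epsilon^{g-1}\epsilon^{-(3g-3+k)}\big)=O(\epsilon^{2-2g-k}).
\]

\medskip\noindent{\bf Step 3.}
We prove the same bound for the correlators of $G_\epsilon$ at the origin, by induction on $2g-2+k$. By Lemma \ref{lem:weight}, only the finitely many monomial insertions with $w\le0$ matter. For these, the correlator for $\{0\}\cup Z$ is bounded by Step 1.

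Expand it by (G1), using $\cK_{G_\epsilon}$ at the origin and the kernels of Step 2 at the points of $Z$. These points do not move with $\epsilon$. So the edges are holomorphic at $\epsilon=0$ by Lemma \ref{lem:kernel}. No edge joins the origin to itself. One graph is the correlator we want. In all other graphs, each vertex at the origin has a smaller value of $2g_v-2+k_v$. By induction and Step 2, those graphs are $O(\epsilon^{2-2g-k})$.

Finally, when $w=0$, the correlator of $G_\epsilon$ at the origin equals that of $f_\epsilon$ by Lemma \ref{lem:weight}.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $n\ge4$. For every $g$, some $\cF_{g,\phi}$ has a pole of order exactly $2g-2+k$ along the conifold divisor.
\end{proposition}

\begin{proof}
Take $f_0$ as in Lemma \ref{lem:node}. A correlator of type $(0,3)$ is the Grothendieck residue of the product of the insertions. Let $\rho$ be the residue of $f_1^{n-2}$ for $f_\epsilon$. The $D$ points of $Z$ are permuted by $\mu_D\subset\C^*$, and they contribute equal nonzero multiples of $1/\epsilon$ to the residue for $G_\epsilon$. By Step 1, $\rho$ has a simple pole. This settles $g=0$.

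In general take $V=s\sum_{a+b=n-3}f_1^a\otimes f_1^b$, and insert powers of $f_1$. By (G1), the coefficient of $s^{3g-3+k}$ is $\rho^{2g-2+k}$ times a count of trivalent graphs with positive weights. The half-edges are labelled by nonnegative integers, with sum $n-3$ on each edge and $n-2$ at each vertex. It suffices to find one such graph of genus $g$.

Two vertices joined by two edges can be labelled so that both outer half-edges have label $1$. Arrange $g$ of these blocks in a chain. If $n\ge5$, join consecutive blocks through $n-5$ vertices, each with a leg of label $0$. If $n=4$, join them through one vertex with a leg of label $2$.
\end{proof}

\section{The conifold gap}

In this section $n=5$, so $w=\sum\wt\alpha_i$. The pencil $f_\epsilon=f_0+\epsilon f_1$ is one of the following.
\begin{itemize}
\item[(i)] $f_0$ is as in Lemma \ref{lem:node}, and $f_1$ has no zero on $C\setminus0$. Put $\Gamma=\mu_D$.
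\item[(ii)] $f_0=\sum x_i^{d_i}/d_i-x_1\cdots x_5$ and $f_1=x_1\cdots x_5$. Put $\Gamma=G_W\cap SL_5$.
\end{itemize}
In both cases $\Gamma$ preserves $f_0$, $f_1$ and $dx$, and it acts simply transitively on $Z=C\cap\{f_1=1\}$. The hypersurface $\{f_0=0\}$ has $M=|\Gamma|/D$ nodes. Let $\delta$ be a vanishing sphere and let $E=\sum d_i^{-1}x_i\partial_i$. Put
\begin{equation}\label{eq:period}
t_c=\frac1{(2\pi\sqrt{-1})^2}\int_\delta\Res\frac{\iota_Edx}{f_\epsilon}.
\end{equation}

\subsection{Conifold frames}
The weight $\kappa$ part $\HH_\kappa$ of $\HH$ is a vector bundle on a small punctured $\epsilon$-disc. Its Gauss-Manin connection $\nabla=\partial_\epsilon+f_1/z$ has a regular singularity. The form $\Omega$ pairs $\HH_\kappa$ with $\HH_{-\kappa}$. Moreover $\HH_0$ is the third cohomology of $\{f_\epsilon=0\}$, and $\HH_0\cap\HH_+$ is the step $F^2$ of its Hodge filtration.

Let $\cI_\kappa$ be the trivial bundle on the whole disc spanned by the single-valued flat sections of $\HH_\kappa$. Let $\Lambda_\kappa$ be its subbundle extending $\cI_\kappa\cap\HH_+$.

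\begin{definition}\label{def:con}
A {\em conifold frame} is a flat family of frames $P$ such that $\cI_\kappa=\Lambda_\kappa\oplus P_\kappa$ for all $\kappa\ge0$, including at $\epsilon=0$.
\end{definition}

For $\kappa=0$, the inclusion $P_0\subset\cI_0$ is the usual requirement that the vanishing spheres be $A$-cycles. We shall see that conifold frames exist.

\begin{theorem}\label{thm:gap}
Let $P$ be a conifold frame and $g\ge1$. Let $(\alpha,\varphi)$ be $(z\,dx,t_c)$ or $(f_1dx,\partial_\epsilon t_c)$. Then
\[
\langle\alpha\rangle_g(f_\epsilon,V_P)=M\,(2g-2)!\,a_g\,\varphi\,t_c^{1-2g}+O(1).
\]
\end{theorem}

We again use $F=f_\epsilon-f_1^2/2$. By adding terms of higher degree to the vacuum and to the kernel, we will separate the origin completely from the other critical points.

\subsection{Reduction to a curve}
Choose points $p_1,\dots,p_M\in Z$, one on each $\C^*$-orbit. Choose coordinates $y$ on $\{f_1=1\}$ near $p_1$ with $f_0=y_1y_2+y_3y_4$, and transport them to the other $p_j$ by $\Gamma$. The orbits are free. In the coordinates $(t,y)$ of the point $t\cdot y$ we have
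\[
f_1=T:=t^D,\qquad dx=m(y)\,dT\,dy,\qquad F=X+T(y_1y_2+y_3y_4),\quad X:=\epsilon T-\tfrac12T^2.
\]
Integrate out $y$ along each orbit:
\[
r(\phi\,dT\,dy)=T^{-2}\exp\Big(-\frac zT(\partial_1\partial_2+\partial_3\partial_4)\Big)\phi\,\Big|_{y=0}\,dT.
\]
At a critical point with $T=\epsilon$, the map $I_p$ for $F$ is $r$ followed by the map $I_p$ for $X$.

Let $\cO=\C[\![\epsilon]\!]$ and $H=\cO[\![x,z]\!]dx/\operatorname{im}d_F$. For $\nu\in\frac1D\Z$ put $e_\nu=T^\nu dT/T$, and give $z^ke_\nu$ the weight $k+\nu$. Let $N$ be the module of series $\sum_{k\ge0,\nu}c_{k\nu}z^ke_\nu$, with $c_{k\nu}\in\cO^M$ and weights bounded below, modulo the image of $d_X$. Its relations are generated by
\begin{equation}\label{eq:relation}
\nu ze_\nu+\epsilon e_{\nu+1}-e_{\nu+2}=0.
\end{equation}
Then $r$ induces a map $H\to N$ which respects the weight filtrations $H_{\ge\kappa}$ and $N_{\ge\kappa}$. We write $H^0$ and $N^0$ for the same modules built from $(f_\epsilon,\epsilon T)$ in place of $(F,X)$. They are graded, and the last term of \eqref{eq:relation} is absent. The rest of this subsection applies to both versions.

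Multiplication by $z$ is injective on $N$, because $dX\ne0$. For $\nu<0$, relation \eqref{eq:relation} eliminates $z^ke_\nu$ with $k\ge1$. Each step multiplies by $\epsilon$ or raises the weight, so the process converges. Therefore
\begin{equation}\label{eq:normal}
N=N_{\rm hol}\oplus\cO^M[\![z]\!]e_0\oplus\bigoplus_{\nu<0}\cO^Me_\nu,
\end{equation}
where $N_{\rm hol}$ is the image of $\cO^M[\![t,z]\!]dt$.

For example, write $r(dx)=\sum b_kz^ke_{-1-k}$, where $b_0=m(0)\ne0$. A stationary phase series is the Laplace transform of the vanishing period. So $t_c=\sum b_k\epsilon^{k+1}/(k+1)!$ for a suitable orientation of $\delta$. In $N^0$ this gives
\begin{equation}\label{eq:leading}
r(dx)=\frac{t_c}\epsilon\,e_{-1},\qquad r(z\,dx)=t_c\,e_0,\qquad r(f_1dx)=\partial_\epsilon t_c\;e_0 .
\end{equation}
In $N$ these identities hold up to terms whose weight is higher by at least one. By the same Laplace transform, the coefficient of $e_0$ in the image of a class in $\HH_0$ is its vector of periods over the vanishing spheres.

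Let $\mathsf E\subset\C^M$ consist of the vectors $(\phi(p_j))_j$ with $\phi\in\cM$. Define
\[
N'=\{v\in N:\ \Res_{t=0}e^{X/z}v\in\mathsf E\otimes\cO(\!(z)\!)\}.
\]
Multiplication by $z$ is injective on $N/N'$. In case (i) we have simply $N'=N$.

\begin{lemma}\label{lem:onto}
We have $r(H)\subset N'$, and $r(H_{\ge\kappa})=N'\cap N_{\ge\kappa}$ for $\kappa\ge0$.
\end{lemma}

\begin{proof}
The character of $G_W\cap SL_5$ given by $x_1^{k_1}\cdots x_5^{k_5}$ is also given by the monomials with exponents $(k_i+l)\bmod d_i$, for $l\in\Z/D$. Their degrees
\[
\gamma(l)=\sum_i\Big\{\frac{k_i+l}{d_i}\Big\}
\]
are congruent modulo $\Z$, and their mean is $\sum(d_i-1)/2d_i=2$. So every character of $\Gamma$ is represented in degree at most $2$. Multiplication by $x_1^{d_1}$ raises the degree by one. Since $Z$ is a $\Gamma$-orbit in the torus, the polynomials of any given degree greater than $1$ take arbitrary values at $p_1,\dots,p_M$.

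Suppose that a character of $\Gamma/\mu_D$ does not occur in $\mathsf E$. Then $\gamma(l)\ge2$ for all $l$, so $\gamma$ is constant. But $\gamma(l+1)-\gamma(l)=1-\#\{i:k_i+l\equiv-1\bmod d_i\}$. Hence every monomial with this character is divisible by some $x_i^{d_i-1}$. The character does not occur in the Jacobi ring of $W$, and so it does not occur in $\HH$. The map $\Res e^{\epsilon T/z}r$ is equivariant and factors through $\HH$ in each weight. This proves the first claim for $H^0$. For $H$, expand $e^{-f_1^2/2z}$.

Modulo $\epsilon N_{\ge\kappa}+N_{>\kappa}$, an element of $N'\cap N_{\ge\kappa}$ has the form $ce_\kappa+c'z^\kappa e_0$. The first term occurs only for $\kappa>0$, the second only for integer $\kappa$, and $c'\in\mathsf E$. We can match $c$ by $r(\phi\,dx)$ with $\deg\phi=1+\kappa$, and then match $c'$ by $r(z^\kappa\phi\,dx)$ with $\phi\in\cM$. Repeating this in every order in $\epsilon$ and in every weight proves the second claim.
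\end{proof}

In particular $N_+:=r(H_{>0})=N_{\rm hol}\oplus\mathsf E\otimes z\cO[\![z]\!]e_0$. By \eqref{eq:normal} it is a direct summand of the $\cO$-module $N$, and the quotient has a topological basis of monomials.

\subsection{The kernel of a conifold frame}
Put $\bar H=H/H_{>0}$. It equals $H^0/H^0_{>0}$, since multiples of $d(f_1^2)$ have positive weight.

\begin{lemma}\label{lem:frame}
The $\cO$-module $\bar H$ is free, and conifold frames exist. For every conifold frame, $V_P$ has a representative $V\in\cV\otimes\cO$ such that
\[
(r\otimes1)\big(\cK_{f_\epsilon}+(z+z')V\big)=0\quad\text{in }N^0\otimes\bar H.
\]
\end{lemma}

\begin{proof}
We work with homogeneous elements, and take $\HH$ over $\C(\!(\epsilon)\!)$.

\medskip\noindent{\bf Step 1.}
The ring $\cO[x]/(\partial f_\epsilon)$ is a complete intersection of dimension one, so it has no embedded primes. It is supported on $\{x=0\}$ and on $C\times\{\epsilon=0\}$, and it is reduced along $C\setminus0$. Hence the map $H^0\to\HH_+\oplus N^0$ is injective modulo $z$. The target has no $z$-torsion and the weights of $H^0$ are bounded below, so the map itself is injective. For the same reason,
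\begin{equation}\label{eq:saturated}
\text{an element of $H^0[z^{-1}]$ whose image lies in $\HH_+\oplus N^0$ belongs to $H^0$.}
\end{equation}
By \eqref{eq:normal}, $N^0$ is free in weights $\le0$. So $\bar H$ is free. Let $\theta_b$ be a homogeneous basis, with $\wt\theta_b=-\kappa_b\le0$.

\medskip\noindent{\bf Step 2.}
Let $L_\kappa$ be the kernel of $r$ on the weight $\kappa$ part of $H^0[z^{-1}]$. We claim that $L_\kappa$ is the module of formal sections of $\cI_\kappa$.

It embeds in $\HH_\kappa\subset z^{-m}\HH_+$ for some $m$, so it is finitely generated by \eqref{eq:saturated}. It is stable under $\nabla$, because $r$ intertwines $\nabla$ with $\partial_\epsilon+T/z$. So it has a basis of formal flat sections. These converge, as the singularity is regular.

Conversely, a single-valued flat section is meromorphic, and we must show that $r$ kills it over $\C(\!(\epsilon)\!)$. If $\kappa\notin\Z$, the target is spanned by $e_\kappa$, with $\epsilon\nabla e_\kappa=-\kappa e_\kappa$. It has no nonzero meromorphic flat section. If $\kappa\in\Z$, then $r$ is given by the periods over the vanishing spheres. These are zero on invariant classes by the Picard-Lefschetz formula. This proves the claim. By \eqref{eq:saturated} it follows that $\Lambda_\kappa\subset H^0$.

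\medskip\noindent{\bf Step 3.}
The function $x_1-x_1'$ is a unit in $\C\{y\}[t^{\pm1},\epsilon][\![x']\!]$. So \eqref{eq:primitive} gives
\begin{equation}\label{eq:mixed}
(r\otimes1)\cK_{f_\epsilon}=(z+z')\sum_bv_b\otimes\theta_b\quad\text{in }N^0\otimes\bar H,\qquad \wt v_b=\kappa_b .
\end{equation}
Write $\cK_{f_\epsilon}/(z+z')=\sum\xi^b\otimes\theta_b$ in $H^0[z^{-1}]\otimes\bar H$. Then $r(\xi^b)=v_b$, so $v_b$ satisfies the residue condition defining $N'$. Lemma \ref{lem:onto} gives $\beta_b\in H^0$ with $\xi^b-\beta_b\in L_{\kappa_b}$. By \eqref{eq:VP}, the $\xi^b$ form a basis of $\HH/\HH_+$ in weights $\ge0$. Therefore $\cI_\kappa$ maps onto $(\HH/\HH_+)_\kappa$ for $\kappa\ge0$.

To construct a conifold frame, choose for $\kappa>0$ a constant complement $P_\kappa$ to $\Lambda_\kappa$, and put $P_{-\kappa}=P_\kappa^\perp$. The space $\cI_0$ is coisotropic, and $\cI_0^\perp$ is spanned by the vanishing cycles. These have type $(1,1)$ in the limit mixed Hodge structure of a nodal degeneration. So $\cI_0^\perp$ meets $\Lambda_0\subset F^2$ trivially at $\epsilon=0$, and $\Lambda_0$ projects onto a Lagrangian of $\cI_0/\cI_0^\perp$. Take for $P_0$ the preimage of a constant complementary Lagrangian.

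Now let $P$ be any conifold frame. The projection of $\xi^b-\beta_b$ to $P$ along $\Lambda_{\kappa_b}$ is the vector $\eta^b$ of \eqref{eq:VP}. Thus $r(\eta^b)=0$ and $\eta^b-\xi^b\in H^0$. Take for $V$ the sum $\sum_b(\eta^b-\xi^b)\otimes\theta_b$, together with the transposes of its terms with $\kappa_b>0$.
\end{proof}

Let $\cK_X$ be the Hessian kernel of $X$ in the coordinate $t$ on each orbit. We set it equal to zero between different orbits.

\begin{lemma}\label{lem:normalize}
One can add to $V$ a symmetric series of terms of higher degree, with coefficients in $\cO$, so that $\cK=\cK_F+(z+z')V$ satisfies

a) $(r\otimes1)\cK=0$ in $N\otimes\bar H$;

b) $(r\otimes r)\cK=\cK_X$ in $N\hotimes N$.
\end{lemma}

\begin{proof}
a) As in \eqref{eq:mixed}, we have $(r\otimes1)\cK=(z+z')\sum\tilde v_b\otimes\theta_b$. The term of $\tilde v_b$ of weight $\kappa_b$ is the one obtained from $f_\epsilon$, and the other terms have weight at least $\kappa_b+1$. The leading term vanishes in $N^0$ by Lemma \ref{lem:frame}. Hence $\tilde v_b\in N_{\ge\kappa_b+1}$. Also $\tilde v_b\in N'$, since $z+z'$ is injective on $(N/N')\otimes\bar H$. By Lemma \ref{lem:onto}, $\tilde v_b=r(\beta_b)$ with $\beta_b\in H_{\ge\kappa_b+1}$. Subtract $\sum(\beta_b\otimes\theta_b+\theta_b\otimes\beta_b)$ from $V$.

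b) Work in the ring $\C\{y,y'\}[t^{\pm1},t'^{\pm1},\epsilon]$. For two different orbits, the $x_i-x_i'$ generate the unit ideal. For a single orbit they generate $(t-t',y-y')$. Indeed, their ideal contains $t^D-t'^D$, and the branches $t'=\zeta t$ with $\zeta\ne1$ are excluded because the orbit is free.

In the coordinates $(t,Ty_1,y_2,Ty_3,y_4)$, the function $F$ is the sum of $X(t)$ and a constant quadratic form. So $r\otimes r$ maps the Hessian kernel of these coordinates to $\cK_X$. The proof of Lemma \ref{lem:kernel} applies in our ring, and gives
\[
(r\otimes r)\cK-\cK_X=(z+z')U
\]
with $U\in N\hotimes N$ symmetric. Both terms on the left vanish in $N\hotimes(N/N_+)$: the first by a), and the second because $\cK_X$ is polynomial in $t'$. The operator $z+z'$ is injective on this module, as one sees from the term of lowest weight in the second factor. Hence $U\in N\hotimes N_+$. By symmetry $U\in N_+\hotimes N_+$. Lift $U$ to a symmetric element of $H_{>0}\hotimes H_{>0}$ and subtract it from $V$. This preserves a).
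\end{proof}

\subsection{Proof of the gap}
The following computation is carried out in Appendix \ref{appendix}.

\begin{proposition}\label{prop:curve}
On the $t$-line take the function $X$, the vacuum $(t_c/\epsilon)e_{-1}$, the kernel $\cK_X$, and the $D$ critical points $T=\epsilon$. For $g\ge1$,
\[
\langle e_0\rangle_g=-(2g-2)!\,a_g\,t_c^{1-2g}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Take $\cK$ from Lemma \ref{lem:normalize}. By \eqref{eq:leading} and Lemma \ref{lem:onto}, we can add terms of higher degree to $dx$ and $\alpha$ to get $\omega$ and $\tilde\alpha$ with
\[
r(\omega)=(t_c/\epsilon)\,e_{-1},\qquad r(\tilde\alpha)=\varphi\,e_0\quad\text{in }N.
\]
Let $S=C\cap\{f_1=\epsilon\}$, and consider $\langle\tilde\alpha\rangle_g^{\{0\}\cup S}$ for $(F,\omega,\cK)$.

These data are formal series, so we first truncate them at high order. The points of $S$ tend to the origin like positive powers of $\epsilon$, and a correlator at the origin involves only finitely many degrees. Hence all the correlators below converge $\epsilon$-adically as the order grows. By Proposition \ref{prop:regular}, $\langle\tilde\alpha\rangle_g^{\{0\}\cup S}\in\cO$.

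Expand this correlator by (G1), for the partition $\{0\}\sqcup S$ and the restrictions of $\cK$. Every edge joins the origin to $S$. By Lemma \ref{lem:normalize} a), its end at the origin has positive weight. The only other insertion is $\tilde\alpha$, of weight $\ge0$. So all graphs with an edge vanish by Lemma \ref{lem:weight}, and
\[
\langle\tilde\alpha\rangle_g^{\{0\}}+\langle\tilde\alpha\rangle_g^S\in\cO .
\]
The first term is $\langle\alpha\rangle_g(f_\epsilon,V_P)$ by Lemma \ref{lem:weight}. By Lemma \ref{lem:normalize} b), the second is $M\varphi$ times the correlator of Proposition \ref{prop:curve}.
\end{proof}

\section{Mirror symmetry and the main theorem}

\subsection{The mirror theorems}
Let $\bullet$ denote the GW theory of $Y$ or the FJRW theory of $(W,G_W)$. By \cite[\S\S6--7]{IMRS}, its Frobenius manifold is isomorphic to Saito's Frobenius manifold for a homogeneous opposite subspace $P^\bullet$. In the FJRW case this is also a theorem of He-Li-Shen-Webb \cite{HLSW}. The isomorphism is defined near $W-Q^{-1}x_1\cdots x_n$, with $Q\ne0$ small, in the GW case, and near $W$ in the FJRW case. By Teleman's theorem \cite{Te} it identifies the ancestor potentials.

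For $f\in\cM^\circ$ near these points, let $\tau^\bullet(f)$ be the mirror map and let $c^\bullet(f)dx$ be the primitive form. Let $\omega_a$ be the good basis corresponding to a basis $\gamma_a$ of the state space. Proposition \ref{prop:algebraic} a) gives
\begin{equation}\label{eq:mirror}
\big\langle\!\big\langle\gamma_{a_1}\bar\psi^{m_1},\dots,\gamma_{a_k}\bar\psi^{m_k}\big\rangle\!\big\rangle^\bullet_{g}\big(\tau^\bullet(f)\big)
=(c^\bullet)^{2-2g-k}\big\langle(-z)^{m_1}\omega_{a_1},\dots,(-z)^{m_k}\omega_{a_k}\big\rangle_g(f,V_{P^\bullet}).
\end{equation}
The modular completion is given by the same expression for the complex conjugate opposite subspace of \cite[\S4.4]{IMRS}, which is defined on all of $\cM^\circ$.

\subsection{Proof of main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Delta$ be a product of powers of the equations of the $\Q$-irreducible divisors in $\cM\setminus\cM^\circ$. Use the exponent $1$ if the general member has weighted homogeneous transversal singularities. Otherwise use the exponent $e$ of Proposition \ref{prop:algebraic} c).

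By Proposition \ref{prop:algebraic}, and by Proposition \ref{prop:pole} applied to general lines, $\Delta^{2g-2+k}\cF_{g,\phi}$ has no pole along any divisor. It is therefore a polynomial with rational coefficients, of degree at most $3g-3+k$ in $V$.

Part (1) is \eqref{eq:mirror}. Part (2) follows from Lemma \ref{lem:node} and Proposition \ref{prop:sharp}; when all $d_i=n$, the discriminant is irreducible and equals the conifold divisor. Part (3) follows from Theorem \ref{thm:gap}, because $\langle z\,dx\rangle_g=(2-2g)\cF_g$ by (G2).
\end{proof}

By (G1), the difference $\cF_{g,\phi}(f,V)-\cF_{g,\phi}(f,0)$ is determined by correlators with smaller $2g-2+k$. This is the holomorphic anomaly equation in integrated form. The theorem confines the remaining ambiguity to a finite-dimensional space.

\begin{corollary}
Let $j$ be the total exponent of $z$ in $\phi$. The polynomial $\cP_{g,\phi}(f,0)$ is homogeneous of degree
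\[
(2g-2+k)\deg\Delta+(n-3)(g-1)-k+j.
\]
For the quintic quotient, the correlators of lower genus and the gap determine $\cF_g$ up to an $SL_5$-invariant polynomial of degree $2g-2$ on the space of quintic forms. They determine $\cF_2$ and $\cF_3$ uniquely.
\end{corollary}

\begin{proof}
Replacing $f$ by $\lambda f$ turns $I_p(\phi(x)dx)(z)$ into $\lambda^{-n/2}I_p(\phi(x)dx)(z/\lambda)$. This gives the degree. For the quintic, $\cF_g(f,0)$ is $SL_5$-invariant, because the Hessian kernel is equivariant. Two invariant solutions of degree $2g-2$ that both satisfy the gap differ by a function without poles. Finally, $S^m(S^5\C^5)$ contains only Schur modules with at most $m$ rows, so it has no invariants for $0<m<5$.
\end{proof}

\begin{remark}
The theorem falls short of an optimal denominator for every $W$. Some weight systems have boundary divisors whose transversal singularities are not weighted homogeneous. An example is the vanishing of the coefficient of $x_5^2$ when $(d_i)=(8,8,8,8,2)$. There we obtain only some exponent $e$ independent of $g$ and $k$. It is natural to expect that the pole order of the genus zero three-point functions suffices, but we have not proved this.
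\end{remark}

\appendix
\section{A proof of Proposition \ref{prop:curve}}\label{appendix}

In one variable, the correlators do not change when the function is multiplied by a constant and the vacuum is divided by it. Rescaling $t$ and using (G2), we may assume that $\epsilon=t_c=1$. Thus $X=T-T^2/2$, and the vacuum is $dy$ with $y=-1/T$.

\subsection{Topological recursion}
Let $B=dt\,dt'/(t-t')^2$. Integration by parts gives $(z+z')B\equiv\cK_X$, and the same holds in a Morse coordinate. So our edge terms are the stationary phase expansions of the regular part of $B$. By \cite{Ey,DOSS}, the graph sum is therefore computed by topological recursion for $(\mathbb P^1,X,y,B)$ at the points $T=1$:
\[
\langle e_0\rangle_g=\sum_{t^D=1}\Res\,(\log T)\,\omega_g .
\]
Here $\omega_g$ is the one-point differential of genus $g$. Its sign is fixed by requiring $\omega_1=dt/8t^4$ for the curve $(t^2/2,t)$.

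We use the $x$-$y$ swap, which is applied to other gap problems in \cite{Swap}. Following \cite{ABDKS}, call a point with local coordinate $\zeta$ and $dX\sim\zeta^{a-1}d\zeta$, $dy\sim\zeta^{b-1}d\zeta$ {\em special}, unless $a=b=1$ or $a+b\le0$. At $t=0$ we have $(a,b)=(D,-D)$, and at $t=\infty$ we have $(a,b)=(-2D,D)$. So the only special points are the simple zeros $T=1$ of $dX$, and $dy$ is regular and nonzero there. By \cite[\S\S2--3]{ABDKS}, the dual recursion is then trivial, and for $g\ge1$
\begin{gather*}
\omega_g=\sum_{m\ge0}\Big(-d\,\frac1{dX}\Big)^m[u^m\hbar^{2g-1}]\,\mathbb W,\\
\mathbb W=\exp\Big(\frac1\hbar\int_{t^-}^{t^+}X\,dy-uX\Big)\frac{\sqrt{dt^+dt^-}}{t^+-t^-},\qquad y(t^\pm)=y(t)\pm\frac{u\hbar}2 .
\end{gather*}
(The one-point differentials of \cite{ABDKS} are $-\omega_g$.)

\subsection{The residue}
Put $v=uT$ and $v\hbar=2\tanh(\tau/2)$. Then $T^\pm=T/(1\mp v\hbar/2)$ and $T^+/T^-=e^\tau$. Substitution gives
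\[
\mathbb W=\exp\Big(\frac\tau\hbar-v-\frac{Tv}2\sinh^2\frac\tau2\Big)\frac{\cosh(\tau/2)}{2D\sinh(\tau/2D)}\,\frac{dT}T
=\sum_{g,j,m}w_{g,j,m}\,\hbar^{2g-1}T^jv^m\,\frac{dT}T .
\]
For each $g$ the sum is finite, and $m\ge2g-1+j$. For $g\ge1$ we get $\omega_g=dh_g$, where
\[
h_g=\sum_{j,m}(-1)^mw_{g,j,m}\Big(\frac1{1-T}\,\partial_T\Big)^{m-1}\frac{T^{j+m-1}}{1-T}.
\]
This rational function of $T$ has a pole only at $T=1$. It vanishes at infinity, since each term is $O(T^{j-m})$. By the residue theorem,
\[
\langle e_0\rangle_g=-D\Res_{T=1}h_g\frac{dT}T=D\,h_g(0).
\]
Moreover
\[
h_g(0)=\sum_m(-1)^m(m-1)!\,w_{g,0,m}=\int_0^\infty e^{-s}\sum_mw_{g,0,m}(-s)^m\,\frac{ds}s .
\]
Set $v=-s$ and $\tau=-\hbar\sigma$, so that $ds/s=\hbar\,d\sigma/\sinh(\hbar\sigma)$. The integrand is the coefficient of $\hbar^{2g-1}$, at fixed $s$, in
\[
-\frac{\hbar\,e^{-\sigma}d\sigma}{4D\sinh(\hbar\sigma/2)\sinh(\hbar\sigma/2D)}=-\frac1D\sum_{i\ge0}a_i\hbar^{2i-1}\sigma^{2i-2}e^{-\sigma}d\sigma .
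\]
We have $\sigma=s+O(\hbar^2s^3)$. Hence every $\hbar$-coefficient of $\int_s^\sigma\xi^{2i-2}e^{-\xi}d\xi$ vanishes at $s=0$ and at $s=\infty$, also for $i=0$. So we may replace $\sigma$ by $s$ without changing the integral. This gives $D\,h_g(0)=-(2g-2)!\,a_g$. \qed

\end{document}
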